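\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Failure of every nonlinear chain rule]{Failure of every nonlinear chain rule for the fractional variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional gradient, fractional variation, chain rule, superposition operator, fractional perimeter}
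\subjclass[2020]{Primary 46E35. Secondary 47H30, 26B30}

\begin{abstract}
For every $n\ge1$ and $\alpha\in(0,1)$, we construct a continuous, compactly supported function $f$ on $\R^n$ with integrable fractional gradient such that, for a Borel function $\Phi$, the composition $\Phi(f)$ has locally finite fractional variation only if $\Phi$ is a.e.\ affine on the range of~$f$. Taking $\Phi(t)=|t|$ and $\Phi(t)=t^2$, we answer in the negative a question of Shieh and Spector and a question of Comi and Stefani. We then prove two substitutes for the chain rule. It holds as a weak-type inequality, which is optimal in the Lorentz scale, and it holds in the strong form for functions taking finitely many values. In particular, the fractional variation of a set is comparable to its Gagliardo fractional perimeter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fractional variation}
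Throughout the paper, $n\ge1$ and $\alpha\in(0,1)$. The \emph{fractional gradient} of $f\in\Lip_c(\R^n)$ is
\[
\nabla^\alpha f(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)(f(y)-f(x))}{|y-x|^{n+\alpha+1}}\,dy,
\]
where $\mu_{n,\alpha}>0$ is chosen so that $\nabla^\alpha$ has Fourier symbol $i\xi|\xi|^{\alpha-1}$. The \emph{fractional divergence} of a vector field is $\div^\alpha\varphi=\sum_j\nabla^\alpha_j\varphi_j$. Whenever $(1+|x|)^{-n-\alpha}f\in L^1(\R^n)$, the formula
\[
\langle D^\alpha f,\varphi\rangle=-\int_{\R^n}f\,\div^\alpha\varphi\,dx,
\qquad\varphi\in C^\infty_c(\R^n;\R^n),
\]
defines a distribution. We denote it by $\nabla^\alpha f$ when it is a function.

We work in the spaces studied in \cite{CS19,CSS22,CS24}. For $p\in[1,+\infty]$, a function $f\in L^p(\R^n)$ belongs to $BV^{\alpha,p}(\R^n)$ if $D^\alpha f$ is a finite measure, and to $BV^{\alpha,p}_\loc(\R^n)$ if $D^\alpha f$ is a locally finite measure. The quantity $|D^\alpha f|(\R^n)$ is the \emph{fractional variation} of~$f$. We write $BV^\alpha=BV^{\alpha,1}$, and $S^{\alpha,1}(\R^n)$ is the Banach space of all $f\in L^1(\R^n)$ with $\nabla^\alpha f\in L^1(\R^n;\R^n)$. It contains the Gagliardo space $W^{\alpha,1}(\R^n)$, since
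\begin{equation}\label{eq:W}
\|\nabla^\alpha f\|_{L^1}\le\mu_{n,\alpha}[f]_{W^{\alpha,1}},
\qquad
[f]_{W^{\alpha,1}}=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dx\,dy.
\end{equation}

\subsection{The chain rule}
Lipschitz functions vanishing at the origin act by composition on $BV(\R^n)$ and on $W^{\alpha,1}(\R^n)$. By Strichartz's characterization~\cite{Str67}, they also act on the Bessel potential spaces $L^{\alpha,p}(\R^n)$ with $1<p<+\infty$, which are the $L^p$ counterparts of $S^{\alpha,1}(\R^n)$. Shieh and Spector \cite[Open Problem~1.4]{SS18} asked whether the endpoint inequality
\begin{equation}\label{eq:SS}
\int_{\R^n}|\nabla^\alpha|f||\,dx\le C\int_{\R^n}|\nabla^\alpha f|\,dx
\end{equation}
is true. The Hardy inequality which motivated the question was later proved for $n\ge2$ by Spector~\cite{Sp20}, without using~\eqref{eq:SS}.

Comi and Stefani \cite[Theorem~1.1]{CS23} disproved \eqref{eq:SS} for $n=1$, by means of an unbounded function whose fractional variation consists of two atoms. In arbitrary dimension they ruled out the \emph{local} chain rule $|D^\alpha\Phi(f)|\le C|D^\alpha f|$ in $BV^{\alpha,p}(\R^n)$, for $p<\frac n{n-\alpha}$ and non-trivial Lipschitz $\Phi\ge0$ with $\Phi(0)=0$, see \cite[Theorem~1.3]{CS23}. They left \eqref{eq:SS} open for $n\ge2$, and we know of no later solution. They also asked, in the equivalent language of non-local gradient measures, whether the product of two bounded $S^{\alpha,1}$ functions has locally finite fractional variation, see \cite[Remark~4.6]{CS22} and \cite[Section~1.2]{CS24}.

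Our main result settles both questions. It gives one continuous function which is a counterexample for all nonlinearities at once.

\begin{theorem}[Failure of every nonlinear chain rule]\label{res:main}
Let $n\ge1$, $\alpha\in(0,1)$, and let $a<b$ with $0\in[a,b]$. There exists $f\in S^{\alpha,1}(\R^n)\cap C_c(\R^n)$ with $f(\R^n)=[a,b]$ and with the following property. If $\Phi\colon[a,b]\to\R$ is Borel and $\Phi(f)\in BV^{\alpha,p}_\loc(\R^n)$ for some $p\in[1,+\infty]$, then $\Phi$ coincides a.e.\ with an affine function.
\end{theorem}

For instance, if $[a,b]=[-1,1]$, then none of the functions
\[
|f|,\qquad f^2,\qquad\min\{f,t\},\qquad\chi_{\{f>t\}}\qquad(-1<t<1)
\]
has locally finite fractional variation. Thus $BV^\alpha(\R^n)\cap L^\infty(\R^n)$ is neither a lattice nor an algebra. The choice $[a,b]=[0,1]$ gives a non-negative counterexample. Continuity cannot be upgraded to H\"older or Dini continuity, see Remark~\ref{rem:dini}.

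\begin{corollary}[Superposition operators]\label{res:nemytskii}
Let $p\in[1,+\infty]$ and let $\Phi\colon\R\to\R$ be any function.
\begin{enumerate}
\item[(i)] If $\Phi(f)\in BV^{\alpha,p}_\loc(\R^n)$ for all $f\in S^{\alpha,1}(\R^n)\cap C_c(\R^n)$, then $\Phi$ is affine. Hence $\Phi$ acts on $BV^{\alpha,p}(\R^n)$ if and only if it is linear (affine, if $p=+\infty$).
\item[(ii)] If $\Phi$ is continuous and not affine, then there are $f_j\in C^\infty_c(\R^n)$, supported in a fixed ball, such that
\[
\sup_j\big(\|f_j\|_{L^\infty}+\|\nabla^\alpha f_j\|_{L^1}\big)<+\infty
\quad\text{and}\quad
|D^\alpha\Phi(f_j)|(\R^n)\to+\infty.
\]
In particular, \eqref{eq:SS} fails on $C_c^\infty(\R^n)$ for all $n\ge1$ and $\alpha\in(0,1)$.
\end{enumerate}
\end{corollary}

Part (i) resembles Dahlberg's theorem~\cite{D79} for Sobolev spaces of higher order. That phenomenon, however, is caused by unbounded functions, whereas the present one occurs for bounded functions and below order one.

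The proof of Theorem~\ref{res:main} starts from functions $u$ on $\R$ with
\[
\|\nabla^\alpha u\|_{L^1}=1,\qquad\|u\|_{L^\infty}\le C\sqrt N,\qquad|D^\alpha(u^2)|(\R)\ge cN.
\]
They are signed Riesz potentials of measures close to a Cantor set of dimension $1-\alpha$. The upper bound comes from a martingale which is well known in the study of Riesz transforms on Cantor sets, see \cite{T11,CDMV23}, and it matches the capacity estimates of Mateu, Prat and Verdera~\cite{MPV05}. The lower bound comes from the identity behind the C\'ordoba--C\'ordoba inequality~\cite{CC03}, used at order $1+\alpha$ in the gaps of the Cantor set.

\subsection{A weak-type chain rule}
Inequality \eqref{eq:SS} becomes true, for every Lipschitz nonlinearity, if its left-hand side is replaced by the weak $L^1$ quasi-norm.

\begin{theorem}[Weak-type chain rule]\label{res:weak}
There exists $C=C(n,\alpha)$ such that
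\begin{equation}\label{eq:weak}
\sup_{\lambda>0}\lambda\,\big|\{|\nabla^\alpha\Phi(f)|>\lambda\}\big|\le C\Lip(\Phi)\,\|\nabla^\alpha f\|_{L^1}
\end{equation}
for all $f\in W^{\alpha,1}(\R^n)$ and all $\Phi\in\Lip(\R)$ with $\Phi(0)=0$. For $\Phi(t)=|t|$, the left-hand side cannot be replaced by $\|\nabla^\alpha\Phi(f)\|_{L^{1,q}}$ for any $q<+\infty$.
\end{theorem}

\subsection{Functions with finitely many values}
Theorem~\ref{res:main} applies to any range $[a,b]$, however short. For a finite range the situation is the opposite, because \eqref{eq:W} can then be reversed.

\begin{theorem}[Chain rule for finite range]\label{res:finite}
Let $A\subset\R$ be finite. There exists $C=C(n,\alpha,A)$ such that every $f\in BV^{\alpha,\infty}(\R^n)$ with values in $A$ satisfies
\begin{equation}\label{eq:reverse}
[f]_{W^{\alpha,1}}\le C\,|D^\alpha f|(\R^n).
\end{equation}
Consequently, $|D^\alpha\Phi(f)|(\R^n)\le C\mu_{n,\alpha}\Lip(\Phi)\,|D^\alpha f|(\R^n)$ for all $\Phi\colon A\to\R$.
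\end{theorem}

In \cite[Section~1.1]{CS24}, Comi and Stefani ask whether a set can have finite fractional variation and infinite fractional perimeter in an open set $\Omega$. The case $A=\{0,1\}$ answers this for $\Omega=\R^n$, and locally inside any $\Omega$. We do not address the behavior near $\partial\Omega$. As usual, $P_\alpha(E)=[\chi_E]_{W^{\alpha,1}}$.

\begin{corollary}[Geometric case]\label{res:sets}
There exists $c=c(n,\alpha)>0$ such that
\[
c\,P_\alpha(E)\le|D^\alpha\chi_E|(\R^n)\le\mu_{n,\alpha}P_\alpha(E)
\]
for every measurable $E\subset\R^n$. Moreover, $D^\alpha\chi_E$ is a locally finite measure in an open set $\Omega$ if and only if $\chi_E\in W^{\alpha,1}_\loc(\Omega)$, and in that case it is absolutely continuous in $\Omega$.
\end{corollary}

Theorem~\ref{res:finite} rests on the following Liouville-type result.

\begin{theorem}[Rigidity]\label{res:liouville}
Let $f\in BV^{\alpha,\infty}_\loc(\R^n)$ take finitely many values. If $D^\alpha f=\nu\,|D^\alpha f|$ for a constant $\nu\in\mathbb S^{n-1}$, then $f(x)=\phi(x\cdot\nu)$ a.e., with $\phi$ non-decreasing.
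\end{theorem}

For sets, the reduction to one variable is proved in \cite[Section~1.3]{CS24}, and monotonicity is obtained there when the one-dimensional profile has finite perimeter; see also~\cite{St26}. By \cite[Theorem~5.8 and Proposition~5.9]{CS19}, blow-ups at points of the fractional reduced boundary satisfy the hypothesis of Theorem~\ref{res:liouville}. Hence each of them is a half-space, $\emptyset$ or~$\R^n$.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the proofs of Theorem~\ref{res:main} and Corollary~\ref{res:nemytskii}. Theorem~\ref{res:weak} is proved in Section~\ref{sec:weak}. Section~\ref{sec:finite} treats Theorem~\ref{res:liouville}, Theorem~\ref{res:finite} and Corollary~\ref{res:sets}, in this order.

\section{Proof of Theorem~\ref{res:main}}\label{sec:main}

\subsection{Basic tools}
We set $s=1-\alpha$, write $\|\cdot\|_p$ for the $L^p$ norm, and let $(\varrho_\eps)$ be standard mollifiers. Unless stated otherwise, $c,C>0$ depend only on $n$ and $\alpha$. The facts below are standard (compare \cite{CS19,CSS22,CS22}), and we recall why they hold.

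The operator $D^\alpha$ commutes with translations and mollifications. Replacing $f$ by $f(\cdot/r)$ multiplies the fractional variation by $r^{n-\alpha}$. The fractional variation is lower semicontinuous under bounded a.e.\ convergence.

\emph{Cut-off.} For $\eta\in C^\infty_c(\R^n)$, let
\[
\mathcal D\eta(x)=\mu_{n,\alpha}\int_{\R^n}\frac{|\eta(y)-\eta(x)|}{|y-x|^{n+\alpha}}\,dy\le C_\eta(1+|x|)^{-n-\alpha}.
\]
From the identity
\begin{equation}\label{eq:comm}
\div^\alpha(\eta\varphi)(x)-\eta(x)\,\div^\alpha\varphi(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)\cdot\varphi(y)\,(\eta(y)-\eta(x))}{|y-x|^{n+\alpha+1}}\,dy
\end{equation}
and Fubini's Theorem, $D^\alpha(\eta f)-\eta D^\alpha f$ is an $L^1$ function, with
\begin{equation}\label{eq:cut}
\|D^\alpha(\eta f)-\eta D^\alpha f\|_1\le\int_{\R^n}|f|\,\mathcal D\eta\,dx.
\end{equation}
In particular, $\eta f\in BV^\alpha(\R^n)$ whenever $f\in BV^{\alpha,p}_\loc(\R^n)$.

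\emph{Inversion.} Let $K(x)=\kappa_{n,\alpha}\,x|x|^{\alpha-n-1}$, with $\kappa_{n,\alpha}>0$ such that $\widehat K(\xi)=-i\xi|\xi|^{-1-\alpha}$. Then $\varphi=K*\nabla^\alpha\varphi$ for $\varphi\in C_c^\infty(\R^n)$, a scalar product being understood. The kernel $K_z=K(\cdot+z)-K$ has $L^1$ norm $C|z|^\alpha$. Convolving $\varrho_\eps(\cdot+z)-\varrho_\eps=K_z*\nabla^\alpha\varrho_\eps$ with $f$ and letting $\eps\to0^+$, we get
\begin{equation}\label{eq:transl}
\|f(\cdot+z)-f\|_1\le C|z|^\alpha\,|D^\alpha f|(\R^n)
\quad\text{for } f\in BV^{\alpha,p}(\R^n),\ p\in[1,+\infty].
\end{equation}

\emph{Slicing.} Write $x=(x_1,x')$. By restricting Fourier transforms to the first axis, we see that $\int F(\cdot,x')\,dx'\in BV^\alpha(\R)$ if $F\in BV^\alpha(\R^n)$, and that $\int\div^\alpha\varphi\,dx'=\div^\alpha\int\varphi_1\,dx'$ for test fields $\varphi$. The latter identity gives
\begin{equation}\label{eq:slice}
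D^\alpha f=\e_1\,(D^\alpha\phi\otimes dx')\quad\text{if } f(x)=\phi(x_1).
\end{equation}

\emph{One variable.} Let $n=1$, so that $K(x)=\kappa_{1,\alpha}\sgn(x)|x|^{-s}$. If $w\in C_c^\infty(\R)$, then $K*w$ is bounded with all its derivatives, and $\nabla^\alpha(K*w)=w$. Testing with $\eta(\cdot/R)\,K*w$, where $\eta$ is a cut-off function, and letting $R\to+\infty$ with the help of \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:test}
\Big|\int_\R F\,w\,dx\Big|\le\|K*w\|_\infty\,|D^\alpha F|(\R)\quad\text{for } F\in BV^\alpha(\R).
\end{equation}
Finally, if $v\in C^2(\R)$ and $v',v''$ are bounded, an integration by parts gives
\begin{equation}\label{eq:L}
\mathcal Lv(x):=\nabla^\alpha(v')(x)=(1+\alpha)\mu_{1,\alpha}\int_0^{\infty}\frac{v(x+y)+v(x-y)-2v(x)}{y^{2+\alpha}}\,dy.
\end{equation}

\subsection{Potentials on a Cantor set}
In this subsection $n=1$.

\begin{lemma}\label{res:cantor}
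For every integer $N\ge1$ there are a function $\psi\in C_c^\infty(\R)$, with $\psi\ge0$ and $\int\psi=1$, and a finite family $\mathcal J$ of disjoint bounded open intervals on which $\psi$ vanishes, such that $u=K*\psi$ satisfies
\[
\|u\|_\infty\le C\sqrt N,\qquad
u'\le-\frac c{|J|}\ \text{ on each } J\in\mathcal J,\qquad
\sum_{J\in\mathcal J}|J|^s\ge cN.
\]
\end{lemma}

\begin{proof}
Let $\lambda=2^{-1/s}<\frac12$. Starting from $[0,1]$, divide each interval $I$ into two closed end intervals of length $\lambda|I|$, its \emph{children}, and an open middle gap $J_I$ of length $(1-2\lambda)|I|$. Let $\mathcal I_k$ be the family of the $2^k$ intervals of generation $k$. Let $\sigma$ be the Cantor measure, so that $\sigma(I)=2^{-k}=|I|^s$ for $I\in\mathcal I_k$.

For $I\in\mathcal I_k$ and $1\le j\le k$, let $I^j$ be the sibling of the interval of $\mathcal I_j$ containing $I$. Then
\begin{equation}\label{eq:sibling}
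\supp\sigma\setminus I\subset\bigcup_{j=1}^kI^j,\qquad\sigma(I^j)=\lambda^{js},\qquad\dist(I,I^j)\ge c\lambda^j.
\end{equation}

\emph{Step 1: a martingale.} For $x\in I\in\mathcal I_k$, set
\[
u_I(x)=\int_{\R\setminus I}K(x-y)\,d\sigma(y),\qquad S_I=\frac1{\sigma(I)}\int_Iu_I\,d\sigma.
\]
By \eqref{eq:sibling}, $|u_I'|\le C\sum_{j\le k}\lambda^{-j}\le C/|I|$ on $I$. Hence
\begin{equation}\label{eq:osc}
|u_I-S_I|\le C\quad\text{on } I.
\end{equation}
Let $I',I''$ be the children of $I$. Since $|u_{I'}-u_I|\le C$ on $I'$, we have $|S_{I'}-S_I|\le C_0$ for a constant $C_0=C_0(\alpha)$, and likewise for $I''$. Since $K$ is odd, the two interactions between $I'$ and $I''$ cancel, so $S_{I'}+S_{I''}=2S_I$. Thus $(S_I)$ is a $\sigma$-martingale starting at $0$, with increments bounded by~$C_0$.

Call $I\in\mathcal I_k$ \emph{active} if $k<N$ and $|S_{\tilde I}|\le2C_0\sqrt N$ for all the intervals $\tilde I\supset I$ of the construction, including $I$ itself. By Kolmogorov's maximal inequality, for each $k<N$ the active intervals of $\mathcal I_k$ have total $\sigma$-measure at least $\frac34$. Call $I$ a \emph{stopping interval} if it is not active but its parent is. The stopping intervals are disjoint, cover $\supp\sigma$, and satisfy $|S_I|\le3C_0\sqrt N$.

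\emph{Step 2: definition of $\psi$ and $\mathcal J$.} Let $m=\lceil\sqrt N\rceil$. Call \emph{leaves} the descendants of the stopping intervals lying exactly $m$ generations below them. Fix a non-negative $\psi_0\in C^\infty_c((0,1))$ with unit integral. On each leaf $Q$, let $\psi$ be the affinely rescaled copy of $\psi_0$ with integral $\sigma(Q)$, and let $\psi=0$ elsewhere. Let $\mathcal J=\{J_I: I\text{ active}\}$. Then
\[
\sum_{J\in\mathcal J}|J|^s=(1-2\lambda)^s\sum_{I\text{ active}}\sigma(I)\ge cN.
\]
Outside the leaves,
\[
u'(x)=-s\kappa_{1,\alpha}\int_\R|x-y|^{-1-s}\psi(y)\,dy<0.
\]
If $I$ is active, then $J_I$ meets no leaf and $\int_I\psi=|I|^s$, so $u'\le-c/|J_I|$ on $J_I$.

\emph{Step 3: the uniform bound.} The function $u$ vanishes at infinity and is monotone on each component of the complement of the leaves. So it suffices to estimate $u(x)$ when $x$ lies in a leaf $Q$. Let $I\in\mathcal I_k$ be the stopping interval containing $Q$.

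The leaf $Q$ and each of the $m$ intervals $Q^{k+1},\dots,Q^{k+m}$ contribute at most $C$ to $|u(x)|$. These account for the whole restriction of $\psi$ to $I$. For $j\le k$, the interval $I^j$ is active or stopping. The leaves inside it therefore have length at most $\lambda^{j+m}$, and $\psi\,dy$ and $\sigma$ give each of them the same mass. By \eqref{eq:sibling},
\[
\Big|\int_{I^j}K(x-y)\psi(y)\,dy-\int_{I^j}K(x-y)\,d\sigma(y)\Big|\le C\lambda^{j+m}\lambda^{-j(1+s)}\lambda^{js}=C\lambda^m.
\]
Together with \eqref{eq:osc}, this yields $|u(x)|\le|S_I|+C(1+m+N\lambda^m)\le C\sqrt N$.
\end{proof}

We now use these potentials to detect a second derivative at an arbitrarily small cost.

\begin{lemma}\label{res:block}
For every $\eps\in(0,1)$ there are $g,w\in C^\infty_c(\R)$ such that $\int w=0$, $g'\ne0$ on $\supp w$,
\begin{equation}\label{eq:small}
\|g\|_\infty\le\eps,\qquad\|\nabla^\alpha g\|_1\le\eps,\qquad\|K*w\|_\infty\le\eps,
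\end{equation}
and
\begin{equation}\label{eq:detect}
\Big|\int_\R\Psi(g)\,w\,dx-\Psi''(0)\Big|\le\eps\,\|\Psi\|_{C^3}\quad\text{for all }\Psi\in C^3_b(\R).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a pair without compact support.} Take $\psi,u,\mathcal J$ from Lemma~\ref{res:cantor}, with $N$ to be chosen. Let $g_0=\vartheta u$, where $\vartheta=c\,\eps/\sqrt N$ and $c$ is so small that $\|g_0\|_\infty\le\eps/2$. Choose $\varphi\in C_c^\infty(\bigcup\mathcal J)$ with $\varphi\ge0$, $|\varphi'|\le1$ and $\int_J\varphi\ge|J|^2/8$ for all $J\in\mathcal J$. Set
\[
\mathcal E=\frac{(1+\alpha)\mu_{1,\alpha}}2\int_\R\int_\R\varphi(x)\,\frac{(g_0(y)-g_0(x))^2}{|y-x|^{2+\alpha}}\,dy\,dx<+\infty.
\]
For $x,y\in J\in\mathcal J$ we have $|g_0(y)-g_0(x)|\ge c\vartheta|y-x|/|J|$. Therefore
\[
\mathcal E\ge c\vartheta^2\sum_{J\in\mathcal J}|J|^s\ge c\eps^2.
\]
Let $w_0=\mathcal E^{-1}\mathcal L\varphi\in L^1\cap L^\infty$. Then $K*w_0=\varphi'/\mathcal E$, so $\|K*w_0\|_\infty\le C\eps^{-2}$.

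By \eqref{eq:L}, $\int v\,\mathcal L\varphi=\int\varphi\,\mathcal Lv$ for $v\in C^2_b(\R)$. In particular, $\int w_0=0$. Since $\mathcal Lg_0=\vartheta\psi'$ vanishes on $\supp\varphi$, we also get
\begin{align*}
\int_\R\Psi(g_0)\,w_0\,dx
&=\frac1{\mathcal E}\int_\R\varphi\,\big(\mathcal L(\Psi(g_0))-\Psi'(g_0)\,\mathcal Lg_0\big)\,dx\\
&=\frac{(1+\alpha)\mu_{1,\alpha}}{\mathcal E}\int_\R\int_\R\varphi(x)\,\frac{T(g_0(x),g_0(y))}{|y-x|^{2+\alpha}}\,dy\,dx,
\end{align*}
where $T(t,t')=\Psi(t')-\Psi(t)-\Psi'(t)(t'-t)$. By Taylor's formula and the definition of $\mathcal E$, the last expression is an average of values of $\Psi''$ on $[-\frac\eps2,\frac\eps2]$. Hence $(g_0,w_0)$ satisfies \eqref{eq:detect} with $\eps/2$ in place of $\eps$.

\emph{Step 2: approximation.} Let $\|w\|_*=\|w\|_1+\|w\|_{2/\alpha}$. Splitting $K$ at $|x|=1$ and using H\"older's inequality, we have $\|K*w\|_\infty\le C\|w\|_*$. Pick $R\geq 1$ and $w_1\in C^\infty_c((-R,R))$ with $\int w_1=0$ and $\|w_1-w_0\|_*\le\eps/8$. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C^\infty_c(\R;[0,1])$ is fixed and equals $1$ on $[-1,1]$. By \eqref{eq:cut},
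\[
\|\nabla^\alpha(\eta_Rg_0)\|_1\le\vartheta+\vartheta\sup_{z\in\R}\int_\R|K(x-z)|\,\mathcal D\eta_R(x)\,dx\le C\vartheta,
\]
because the supremum is finite and, by scaling, independent of $R$.

Let $g(x)=\eta_R(x)(g_0(x)+\delta x)$. For all but countably many $\delta$, the open set $U=\{x\in(-R,R): g'(x)\ne0\}$ has full measure in $(-R,R)$. We take such a $\delta$, so small that
\[
\|g\|_\infty\le\eps,\qquad\|\nabla^\alpha g\|_1\le C\vartheta,\qquad\int_\R|g-g_0|\,|w_1|\,dx\le\frac\eps8.
\]
Then we pick $w\in C^\infty_c(U)$ with $\int w=0$ and $\|w-w_1\|_*\le\eps/8$. The pair $(g,w)$ satisfies \eqref{eq:detect}, and for $N$ large
\[
\|\nabla^\alpha g\|_1\,\|K*w\|_\infty\le C\vartheta\eps^{-2}\le\frac C{\eps\sqrt N}\le\eps^2.
\]
Replacing $(g,w)$ by $(g(\cdot/r),r^{-1}w(\cdot/r))$ multiplies these two norms by $r^s$ and $r^{-s}$ respectively, and preserves the other properties. A suitable $r$ gives \eqref{eq:small}.
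\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{res:main}]
In the first three steps we work on $\R$.

\emph{Step 1: parameters.} For $k\ge1$, let $g_k,w_k$ be given by Lemma~\ref{res:block} with $\eps_k=2^{-k}$, and let $(-R_k,R_k)$ contain their supports. Since $g_k'\ne0$ on $\supp w_k$, a partition of unity and a change of variables give $q_k\in C^\infty_c(\R)$, supported in $[-\eps_k,\eps_k]$, such that
\begin{equation}\label{eq:push}
\int_\R\Psi(g_k)\,w_k\,dx=\int_\R\Psi\,q_k\,d\tau
\end{equation}
for every Borel function $\Psi$ integrable on $[-\eps_k,\eps_k]$. Since $\int w_k=0$, we also have $|K*w_k(y)|\le C_k|y|^{-1-s}$.

Given an integer $N_k$, let $r_k=N_k^{-1/s}$ and $\ell_k=2R_kr_k$. Then $N_kr_k^s=1$, while $N_kr_k\to0$ as $N_k\to+\infty$. We can thus fix $N_k$ so large that
\begin{equation}\label{eq:Nk}
N_k\ell_k\le\eps_k,\qquad
\|q_k\|_{C^1}\le\eps_kN_k,\qquad
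2\sum_{j\ge1}\,\sup_{|y|\ge j/(2N_kr_k)}|K*w_k(y)|\le\eps_k.
\end{equation}
Let $T_k$ be the set of the points $t$ of a translate of $N_k^{-1}\mathbb Z$ such that $a+\eps_k\le t\le b-\eps_k$. We choose the translates so that the sets $T_k$ are pairwise disjoint. Note that $\#T_k\le(b-a+1)N_k$.

\emph{Step 2: construction.} We insert in the graph of the identity a horizontal segment of length $\ell_k$ at each height $t\in T_k$. Precisely, let
\[
X(t)=t+\sum_{k\geq1}\ell_k\,\#\{t'\in T_k: t'<t\},\qquad t\in[a,b],
\]
which is finite by \eqref{eq:Nk}. For $x\in[a,X(b)]$, let $f_0(x)=\sup\{t\in[a,b]: X(t)\le x\}$. The function $f_0$ is $1$-Lipschitz, and for $t\in T_k$ it equals $t$ on the interval $[X(t),X(t)+\ell_k]$. These intervals are pairwise disjoint, and their centers $x_t$ satisfy $|x_t-x_{t'}|\ge|t-t'|$.

Extend $f_0$ to a compactly supported Lipschitz function $\R\to[a,b]$ which maps some interval outside $[a,X(b)]$ affinely onto $[a,b]$. Fix $R$ such that $(-R,R)$ contains this interval, $[a,X(b)]$ and $\supp f_0$. Define
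\[
f_1(x)=f_0(x)+\sum_{k\ge1}\sum_{t\in T_k}g_k\Big(\frac{x-x_t}{r_k}\Big).
\]
The terms of the double sum have disjoint supports. Hence the series converges uniformly and in $L^1$, and $f_1\in C_c((-R,R))$ has range $[a,b]$. Moreover, $f_1\in S^{\alpha,1}(\R)$, because
\[
\sum_{k\ge1}\#T_k\;r_k^s\,\|\nabla^\alpha g_k\|_1\le(b-a+1)\sum_{k\ge1}\eps_k<+\infty.
\]

\emph{Step 3: if $\Phi$ is Borel and $\Phi(f_1)$ coincides a.e.\ in $(-R,R)$ with some $F\in BV^\alpha(\R)$, then $\Phi$ is a.e.\ affine.} The affine piece of $f_1$ shows that $\Phi\in L^1(a,b)$. Fix $\zeta\in C^\infty_c((a,b))$ and set
\[
W_k(x)=\frac1{N_kr_k}\sum_{t\in T_k}\zeta(t)\,w_k\Big(\frac{x-x_t}{r_k}\Big).
\]
Since $N_kr_k^s=1$,
\[
K*W_k(x)=\sum_{t\in T_k}\zeta(t)\,(K*w_k)\Big(\frac{x-x_t}{r_k}\Big).
\]
The points $x_t$ with $t\in T_k$ are $\frac1{N_k}$-separated. At most one of them is at distance less than $\frac1{2N_k}$ from $x$. Among the others, the $j$-th on either side of $x$ is at distance at least $\frac j{2N_k}$. Thus \eqref{eq:small} and \eqref{eq:Nk} give $\|K*W_k\|_\infty\le2\eps_k\|\zeta\|_\infty$, and \eqref{eq:test} implies
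\begin{equation}\label{eq:zero}
\lim_{k\to+\infty}\int_\R\Phi(f_1)\,W_k\,dx=0.
\end{equation}

On the other hand, $f_1(x_t+r_ky)=t+g_k(y)$ for $t\in T_k$ and $|y|\le R_k$. By \eqref{eq:push},
\[
\int_\R\Phi(f_1)\,W_k\,dx=\int_a^b\Phi\,Z_k\,d\tau,
\qquad
Z_k(\tau)=\frac1{N_k}\sum_{t\in T_k}\zeta(t)\,q_k(\tau-t).
\]
For $k$ large, $\supp\zeta\subset[a+\eps_k,b-\eps_k]$, so $Z_k$ is a Riemann sum for $\zeta*q_k$. By \eqref{eq:Nk},
\[
\|Z_k-\zeta*q_k\|_\infty\le2(b-a)\,\eps_k\|\zeta\|_{C^1}.
\]
By \eqref{eq:push} and \eqref{eq:detect} with $\Psi=\zeta(\tau-\cdot)$, we have $\|\zeta*q_k-\zeta''\|_\infty\le\eps_k\|\zeta\|_{C^3}$. Hence $Z_k\to\zeta''$ uniformly, and \eqref{eq:zero} gives $\int_a^b\Phi\,\zeta''\,d\tau=0$. As $\zeta$ is arbitrary, $\Phi$ is a.e.\ affine.

\emph{Step 4: arbitrary dimension.} Let $Q=(-R-1,R+1)^n$ and let $\eta\in C^\infty_c(\R^n;[0,1])$ equal $1$ on $Q$. Set $f(x)=\eta(x)f_1(x_1)$. This function is continuous, has compact support and range $[a,b]$, and belongs to $S^{\alpha,1}(\R^n)$ by \eqref{eq:slice} and \eqref{eq:cut}.

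Suppose that $\Phi(f)\in BV^{\alpha,p}_\loc(\R^n)$. Choose $\tilde\eta\in C^\infty_c(Q)$ with $\int\tilde\eta(x_1,x')\,dx'=1$ for $|x_1|\le R$, the integration being omitted if $n=1$. By \eqref{eq:cut}, $\tilde\eta\,\Phi(f)\in BV^\alpha(\R^n)$. Its integral with respect to $x'$ belongs to $BV^\alpha(\R)$ and equals $\Phi(f_1)$ on $(-R,R)$. Step~3 now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{res:nemytskii}]
(i) By Theorem~\ref{res:main}, applied to arbitrarily large intervals, we only need to show that $\Phi$ is continuous. If it is not, there are $t,t_k\in\R$ and $\delta>0$ with $|t_k-t|\le4^{-k}$ and $|\Phi(t_k)-\Phi(t)|\ge\delta$.

Let $\eta\in C^\infty_c(B_2)$ equal $1$ on $B_1$, and let $Q_k\subset B_1$ be disjoint cubes. In $Q_k$ choose $N_k$ disjoint balls $B_{5r_k}(x_{k,j})$ with $N_kr_k^{n-\alpha}=2^k$. This is possible for $N_k$ large, as $N_kr_k^n=2^kr_k^\alpha$ is then arbitrarily small. The function
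\[
f=t\eta+\sum_{k\ge1}(t_k-t)\sum_{j=1}^{N_k}\eta\Big(\frac{\cdot-x_{k,j}}{r_k}\Big)
\]
belongs to $W^{\alpha,1}(\R^n)\cap C_c(\R^n)$, so $F=\eta\,\Phi(f)\in BV^\alpha(\R^n)$. But $F=\Phi(t_k)$ on $B_{r_k}(x_{k,j})$, while $F=\Phi(t)$ on $B_{r_k}(x_{k,j}+4r_k\e_1)$. Therefore
\[
\|F(\cdot+4r_k\e_1)-F\|_1\ge c\,\delta N_kr_k^n=c\,\delta\,2^kr_k^\alpha
\]
for all $k$, contradicting \eqref{eq:transl}.

(ii) Take $f$ from Theorem~\ref{res:main}, for an interval on which $\Phi$ is not affine, and let $f_j=\varrho_{1/j}*f$. Then $\|f_j\|_\infty\le\|f\|_\infty$ and $\|\nabla^\alpha f_j\|_1\le\|\nabla^\alpha f\|_1$. Since $\Phi(f_j)\to\Phi(f)$ uniformly, lower semicontinuity gives $|D^\alpha\Phi(f_j)|(\R^n)\to+\infty$.
\end{proof}

\begin{remark}\label{rem:dini}
Let $f\in BV^\alpha(\R^n)\cap C_c(\R^n)$ have a modulus of continuity $\varpi$ with $\int_0^1\varpi(r)\frac{dr}r<+\infty$. By \eqref{eq:transl}, $\|f(\cdot+z)-f\|_2^2\le C\varpi(|z|)|z|^\alpha|D^\alpha f|(\R^n)$. Applying the pointwise bound
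\[
|\nabla^\alpha(v^2)-2v\nabla^\alpha v|(x)\le\mu_{n,\alpha}\int_{\R^n}\frac{|v(y)-v(x)|^2}{|y-x|^{n+\alpha}}\,dy
\]
to $v=\varrho_\eps*f$, we get $f^2\in BV^\alpha(\R^n)$. So no function as in Theorem~\ref{res:main} is Dini continuous.
\end{remark}

\section{The weak-type chain rule}\label{sec:weak}

We start from the chain rule in $L^2$. By Plancherel's Theorem, $\|\nabla^\alpha g\|_2$ is a constant multiple of the Gagliardo seminorm $[g]_{W^{\alpha,2}}$. Hence, if $\Phi(0)=0$,
\begin{equation}\label{eq:L2}
\|\nabla^\alpha\Phi(g)\|_2\le\Lip(\Phi)\,\|\nabla^\alpha g\|_2\quad\text{for } g\in W^{\alpha,2}(\R^n).
\end{equation}
We combine this with the Calder\'on--Zygmund method \cite[Chapters~I and~II]{S70}.

\begin{proof}[Proof of Theorem~\ref{res:weak}]
We may assume that $\Lip(\Phi)=1$. We may also assume that $f\in C^\infty_c(\R^n)$, because such functions are dense in $W^{\alpha,1}(\R^n)$ and $f\mapsto\Phi(f)$ is continuous on this space by dominated convergence.

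\emph{Step 1: decomposition.} Let $h=\nabla^\alpha f\in L^1\cap L^\infty$ and $\lambda>0$. The Calder\'on--Zygmund decomposition gives $h=h_0+\sum_Qb_Q$. Here the cubes $Q$ are disjoint, each $b_Q$ is bounded, supported in $Q$ and of zero mean, and
\[
\|b_Q\|_1\le C\lambda|Q|,\qquad\sum_Q|Q|\le\frac{\|h\|_1}\lambda,\qquad\|h_0\|_2^2\le C\lambda\|h\|_1.
\]
The series converges in $L^2$. By moving a tail of it into $h_0$, we may assume that it is finite.

Let $x_Q$ and $\ell_Q$ be the center and the side of $Q$. Let $\eta_Q\in C^\infty_c(3Q;[0,1])$ be a rescaled copy of a fixed cut-off function, equal to $1$ on $2Q$. Set
\[
f_Q=K*b_Q,\qquad m_Q=(1-\eta_Q)f_Q,\qquad g=f-\sum_Q\eta_Qf_Q=K*h_0+\sum_Qm_Q.
\]
Since $|K(x)|=C|x|^{\alpha-n}$, we have
\begin{equation}\label{eq:bad}
\|\eta_Qf_Q\|_1\le C\lambda\,\ell_Q^\alpha\,|Q|.
\end{equation}

\emph{Step 2: the good part.} We claim that
\begin{equation}\label{eq:mol}
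|\nabla^\alpha m_Q(x)|\le C\lambda\,p_Q(x),\qquad p_Q(x)=\Big(1+\frac{|x-x_Q|}{\ell_Q}\Big)^{-n-\alpha}.
\end{equation}
By scaling, we may take $x_Q=0$ and $\ell_Q=1$. As $b_Q$ has zero mean,
\[
|m_Q(x)|+(1+|x|)\,|\nabla m_Q(x)|\le C\lambda(1+|x|)^{\alpha-n-1}.
\]
In the integral defining $\nabla^\alpha m_Q(x)$, the region $|y-x|<\frac12(1+|x|)$ thus contributes at most $C\lambda(1+|x|)^{-n-1}$. Its complement contributes at most
\[
C|m_Q(x)|(1+|x|)^{-\alpha}+C\|m_Q\|_1(1+|x|)^{-n-\alpha}.
\]
This proves \eqref{eq:mol}.

If $v\ge0$ and $\mathcal M$ is the Hardy--Littlewood maximal operator, then $\int p_Qv\le C\int_Q\mathcal Mv$. By duality, $\|\sum_Qp_Q\|_2^2\le C\sum_Q|Q|$. Moreover, $\|\nabla^\alpha(K*h_0)\|_2\le\|h_0\|_2$ by Plancherel's Theorem. Therefore $\|\nabla^\alpha g\|_2^2\le C\lambda\|h\|_1$. Since $g$ is bounded and compactly supported, \eqref{eq:L2} applies and yields
\[
\big|\{|\nabla^\alpha\Phi(g)|>\lambda/2\}\big|\le C\|h\|_1/\lambda.
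\]

\emph{Step 3: the bad part.} The function $G=\Phi(f)-\Phi(g)$ satisfies $|G|\le\sum_Q|\eta_Qf_Q|$. The set $\Omega=\bigcup_Q4Q$ has measure at most $C\|h\|_1/\lambda$, and by \eqref{eq:bad}
\[
\int_{\R^n\setminus\Omega}|\nabla^\alpha G|\,dx
\le C\sum_Q\int_{3Q}|\eta_Qf_Q|(y)\int_{\R^n\setminus4Q}\frac{dx}{|x-y|^{n+\alpha}}\,dy
\le C\lambda\sum_Q|Q|\le C\|h\|_1.
\]
Chebyshev's inequality and Step~2 now give \eqref{eq:weak}.

\emph{Step 4: optimality.} Let $\phi(t)=\sgn(t)|t|^{-s}$, and let $\eta\in C^\infty_c(\R^n;[0,1])$ equal $1$ on $B_2$. Set $f_\eps(x)=\eta(x)\,(\varrho_\eps*\phi)(x_1)$. Since $D^\alpha\phi$ is a multiple of $\delta_0$, the norms $\|\nabla^\alpha f_\eps\|_1$ stay bounded as $\eps\to0^+$, by \eqref{eq:slice} and \eqref{eq:cut}.

The functions $|f_\eps|$ converge to $\eta|x_1|^{-s}$ in $L^1(\R^n)$ and in $C^1_\loc(\{x_1\ne0\})$. Hence their fractional gradients converge pointwise on $\{x_1\neq0\}$. In $B_1$, the limit differs from $\nabla^\alpha|x_1|^{-s}$ by a bounded function. The Fourier transform of $|t|^{-s}$ is a non-zero multiple of $|\xi|^{-\alpha}$, so $\nabla^\alpha|x_1|^{-s}$ is a non-zero multiple of $\e_1/x_1$ on $\{x_1\ne0\}$. This function does not belong to $L^{1,q}(B_1)$ for $q<+\infty$. By Fatou's Lemma, $\|\nabla^\alpha|f_\eps|\|_{L^{1,q}}\to+\infty$.
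\end{proof}

\begin{remark}
Step~4 gives a short disproof of \eqref{eq:SS} in every dimension, based on the unbounded function $\eta(x)\phi(x_1)$. That its modulus is not in $BV^\alpha(\R^n)$ can also be deduced from the half-space Hardy inequality of \cite[Corollary~1.9]{CS23}.
\end{remark}

\section{Rigidity and the chain rule for finite range}\label{sec:finite}

In this section, $A\subset\R$ is a finite set with at least two points, and $4\delta$ is the least distance between two of them. Constants may also depend on $A$.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{res:liouville}]
Let $f$ take values in $A$. After a rotation, $\nu=\e_1$. For $j\ge2$,
\[
\partial_j(\varrho_\eps*\varrho_\eps*f)=\big((-\Delta)^{s/2}\varrho_\eps\big)*(\nabla_j^\alpha\varrho_\eps)*f=0,
\]
both kernels being integrable. Thus $f(x)=\phi(x_1)$. By \eqref{eq:slice}, $\phi$ belongs to the class $\mathcal C$ of measurable functions $\R\to A$ whose fractional gradient is a non-negative measure.

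The class $\mathcal C$ is invariant under translations and dilations, and closed in $L^1_\loc(\R)$. If $\phi\in\mathcal C$ and $0\le\eta\in C^\infty_c(\R)$, then $\int\eta\,dD^\alpha\phi\le C\|\div^\alpha\eta\|_1$, so $|D^\alpha(\eta\phi)|(\R)\le C_\eta$ by \eqref{eq:cut}. By \eqref{eq:transl} and the Kolmogorov--Riesz Theorem, $\mathcal C$ is compact in $L^1_\loc(\R)$.

Suppose that $\phi\in\mathcal C$ is not a.e.\ equal to a non-decreasing function. Then its primitive is not convex. Hence there are $y_1<y_2<y_3$ such that the mean of $\phi$ on $(y_1,y_2)$ exceeds its mean on $(y_2,y_3)$. Choose $\theta\notin A$ strictly between these means. A primitive of $\phi-\theta$ then has a local maximum in $(y_1,y_3)$, which we translate to the origin. Along some sequence $r_j\to0^+$, the functions $\phi(r_j\cdot)$ converge in $L^1_\loc(\R)$ to some $\phi_0\in\mathcal C$, and
\[
U(x)=\int_0^x(\phi_0-\theta)\,dt\le0\quad\text{for all } x\in\R.
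\]

We conclude by a maximum principle argument. Let $U_\eps=\varrho_\eps*U\le0$, so that $\mathcal LU_\eps=\varrho_\eps*D^\alpha\phi_0\ge0$. Let $\beta(x)=\sqrt{1+x^2}-1$, and let $x_\eps$ be a global maximum point of $U_\eps-\beta$. Since $\beta(x_\eps)\le-U_\eps(0)\to0$, we have $x_\eps\to0$. For $y>0$,
\[
U_\eps(x_\eps+y)+U_\eps(x_\eps-y)-2U_\eps(x_\eps)\le\beta(x_\eps+y)+\beta(x_\eps-y)-2\beta(x_\eps)\le\min\{y^2,2y\}.
\]
We can therefore apply Fatou's Lemma in \eqref{eq:L} to obtain
\[
0\le\limsup_{\eps\to0^+}\mathcal LU_\eps(x_\eps)\le(1+\alpha)\mu_{1,\alpha}\int_0^\infty\frac{U(y)+U(-y)}{y^{2+\alpha}}\,dy.
\]
As $U\le0$, this forces $U\equiv0$. So $\phi_0=\theta\notin A$ a.e., a contradiction.
\end{proof}

\subsection{Comparison of two scales}
Let $\gamma$ be the standard Gaussian density and $\gamma_r=r^{-n}\gamma(\cdot/r)$. For a measurable $f\colon\R^n\to A$, set
\[
f_r=\gamma_r*f,\qquad h_r=\nabla^\alpha f_r=(\nabla^\alpha\gamma_r)*f,\qquad M_r=\{x:\dist(f_r(x),A)>\delta\}.
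\]
Thus $M_r$ is the transition region of $f$ at scale $r$. We have
\begin{equation}\label{eq:smooth}
r|\nabla f_r|+r|\partial_rf_r|+r^\alpha|h_r|\le C,
\qquad
h_r=\gamma_{\sqrt{r^2-t^2}}*h_t\quad\text{for } 0<t<r.
\end{equation}
For integers $k\ge2$, we introduce the non-negative quantities
\begin{align*}
v(x,r)&=\int_0^1\tau^{-\alpha/2}\,\big(\gamma_r*|f-f_{\tau r}|\big)(x)\,\frac{d\tau}\tau,\\
d_k(x,r)&=r^\alpha\Big(\gamma_{r\sqrt{1-k^{-2}}}*|h_{r/k}|-|h_r|\Big)(x).
\end{align*}
The first measures the oscillation of $f$ below scale $r$. The second measures the cancellation in $D^\alpha f$ between the scales $r/k$ and $r$. When both are controlled, the transition region behaves like a neighborhood of a hyperplane.

\begin{lemma}\label{res:scales}
There are $C_1,C_2\ge1$ with the following property. For every $L\ge1$ there is $k=k(n,\alpha,A,L)\ge2$ such that, if $f\colon\R^n\to A$ is measurable and
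\begin{equation}\label{eq:good}
x\in M_r,\qquad v(x,r)\le L,\qquad d_k(x,r)\le\frac1k,
\end{equation}
then
\begin{equation}\label{eq:scales}
|M_r\cap B_{6C_1Lr}(x)|\le\frac{C_2}L\,|M_{Lr}\cap B_{3C_1Lr}(x)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $C_1\ge1$ such that $\operatorname{diam}(A)\int_{|y|>C_1}\gamma\,dy\le\delta/2$. The constant $C_2$ is chosen at the end, independently of $L$. By translation and scaling, we may take $x=0$ and $r=1$. Suppose that, for some $L$ and every $k$, a function $f^k$ satisfies \eqref{eq:good} but not \eqref{eq:scales}. We mark the associated objects with a superscript $k$.

\emph{Step 1: compactness.} For each $\tau_0\in(0,1)$, the bound on $v$ gives $\tau\in(\tau_0/2,\tau_0)$, depending on $k$, with $\int|f^k-f^k_\tau|\,\gamma\,dy\le CL\tau_0^{\alpha/2}$. The functions $f^k_\tau$ are uniformly bounded and $(C/\tau_0)$-Lipschitz. Hence $(f^k)$ is totally bounded in $L^1(\gamma\,dy)$, and a subsequence converges a.e.\ to some $f\colon\R^n\to A$. For each $t>0$, $f^k_t\to f_t$ and $h^k_t\to h_t$ boundedly and locally uniformly.

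\emph{Step 2: the limit is monotone.} Let $t\in(0,1)$ and $k>1/t$. By \eqref{eq:smooth} and the bound on $d_k$,
\[
\big(\gamma_{\sqrt{1-t^2}}*|h^k_t|\big)(0)\le\big(\gamma_{\sqrt{1-k^{-2}}}*|h^k_{1/k}|\big)(0)\le|h^k_1(0)|+\frac1k.
\]
Choose $\nu\in\mathbb S^{n-1}$ with $|h_1(0)|=\nu\cdot h_1(0)$. In the limit we get
\[
\int_{\R^n}\big(|h_t|-\nu\cdot h_t\big)\,\gamma_{\sqrt{1-t^2}}\,dy\le0,
\]
so $h_t=\nu|h_t|$ everywhere. Letting $t\to0^+$, we see that $D^\alpha f$ is $\nu$ times a non-negative measure. By Theorem~\ref{res:liouville}, $f(y)=\phi(y\cdot\nu)$, where $\phi$ is a non-decreasing step function with fewer than $\#A$ jumps.

\emph{Step 3: volume estimates.} By the choice of $C_1$, we have $\dist(f_1,A)\le\delta/2$ at all points at distance at least $C_1$ from the jump hyperplanes of $f$. Hence, for large $k$ in the subsequence,
\begin{equation}\label{eq:upper}
|M^k_1\cap B_{6C_1L}|\le CL^{n-1}.
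\end{equation}
Since $\dist(f_1(0),A)\ge\delta$, the function $\phi$ jumps at some $t_0$ with $|t_0|\le C_1$. Let $a\in A$ be its left limit there. By monotonicity,
\[
f_L\big((t_0-C_1L)\nu\big)\le a+\tfrac12\delta,\qquad f_L\big((t_0+C_1L)\nu\big)\ge a+\tfrac72\delta.
\]
So there is $y$ with $|y|\le2C_1L$ and $f_L(y)=a+2\delta$, a value at distance $2\delta$ from $A$. By \eqref{eq:smooth}, $\dist(f_L,A)\ge\frac32\delta$ on $B_{cL}(y)$, for some $c\in(0,1)$. Therefore, for large $k$,
\begin{equation}\label{eq:lower}
|M^k_L\cap B_{3C_1L}|\ge cL^n.
\end{equation}
The constants in \eqref{eq:upper} and \eqref{eq:lower} depend only on $n$ and $A$. If $C_2$ is at least their ratio, then $f^k$ satisfies \eqref{eq:scales}, a contradiction.
\end{proof}

\subsection{The reverse inequality}

\begin{proof}[Proof of Theorem~\ref{res:finite}]
Set
\[
V=|D^\alpha f|(\R^n),\quad
\omega(r)=\sup_{|z|\le r}\|f(\cdot+z)-f\|_1,\quad
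m(r)=|M_r|,\quad
H(r)=\|h_r\|_1\le V.
\]
Since $\omega(\tau r)\le(1+\tau)\omega(r)$, estimate \eqref{eq:transl} gives
\begin{equation}\label{eq:apriori}
\delta\,m(r)\le\|f-f_r\|_1\le C\omega(r)\le CVr^\alpha.
\end{equation}
Fix $\eps\in(0,1)$ and write $\langle F\rangle=\int_\eps^{1/\eps}F(r)\,r^{-1-\alpha}\,dr$. For $F=m$ and $F=\omega$, this quantity is finite. A change of variable and \eqref{eq:apriori} show that
\begin{equation}\label{eq:dilate}
\langle F(\tau\,\cdot)\rangle\le\tau^\alpha\big(\langle F\rangle+CV|\log\tau|\big)\quad\text{for all }\tau>0.
\end{equation}
No constant below depends on $\eps$.

\emph{Step 1: $m$ controls $\omega$.} By \eqref{eq:smooth}, there is $C_3$ such that $|f_{C_3r}(x+z)-f_{C_3r}(x)|<\delta$ whenever $|z|\le r$. Let $x$ and $x+z$ be Lebesgue points of $f$ with $f(x)\ne f(x+z)$. These values differ by at least $4\delta$. So one of the two points, say $y$, satisfies $|f_{C_3r}(y)-f(y)|>\frac32\delta$.

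Since $f_t(y)\to f(y)$ as $t\to0^+$, there is $t<C_3r$ with $|f_t(y)-f(y)|=\frac32\delta$, and then $\dist(f_t(y),A)=\frac32\delta$. By \eqref{eq:smooth}, $y\in M_{t'}$ for all $t'\in(e^{-c}t,t)$. Consequently, for a.e.\ $x$,
\[
|f(x+z)-f(x)|\le C\int_0^{C_3}\big(\chi_{M_{\tau r}}(x)+\chi_{M_{\tau r}}(x+z)\big)\,\frac{d\tau}\tau.
\]
Integrating in $x$, we find $\omega(r)\le C\int_0^{C_3}m(\tau r)\frac{d\tau}\tau$. By \eqref{eq:dilate},
\begin{equation}\label{eq:omega}
\langle\omega\rangle\le C\big(\langle m\rangle+V\big).
\end{equation}

\emph{Step 2: an inequality for $m$.} Let $L\ge1$, and let $k$ be given by Lemma~\ref{res:scales}. Let $G_r$ be the set of points satisfying \eqref{eq:good}. Choose a maximal family of disjoint balls of radius $3C_1Lr$ centered in $G_r$. The doubled balls cover $G_r$, so summing \eqref{eq:scales} gives $|G_r|\le\frac{C_2}Lm(Lr)$.

On $M_r\setminus G_r$, either $v>L$ or $d_k>1/k$. Moreover,
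\[
\int_{\R^n}v(x,r)\,dx\le C\int_0^1\tau^{-\alpha/2}\omega(\tau r)\,\frac{d\tau}\tau,
\qquad
\int_{\R^n}d_k(x,r)\,dx=r^\alpha\big(H(r/k)-H(r)\big).
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:m}
m(r)\le\frac{C_2}L\,m(Lr)+\frac CL\int_0^1\tau^{-\alpha/2}\omega(\tau r)\,\frac{d\tau}\tau+k\,r^\alpha\big(H(r/k)-H(r)\big).
\end{equation}

\emph{Step 3: absorption.} The last term of \eqref{eq:m} telescopes:
\[
\int_\eps^{1/\eps}\big(H(r/k)-H(r)\big)\,\frac{dr}r\le\int_{\eps/k}^\eps H(r)\,\frac{dr}r\le V\log k.
\]
We apply $\langle\cdot\rangle$ to \eqref{eq:m} and use \eqref{eq:dilate} and \eqref{eq:omega}. This gives
\[
\langle m\rangle\le C\big(L^{\alpha-1}+L^{-1}\big)\langle m\rangle+C_LV,
\]
with $C$ independent of $L$. Since $\alpha<1$, we can fix $L=L(n,\alpha,A)$ so that the coefficient of $\langle m\rangle$ on the right is at most $\frac12$. Then $\langle m\rangle\le CV$, and $\langle\omega\rangle\le CV$ by \eqref{eq:omega}. Letting $\eps\to0^+$, we obtain
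\[
[f]_{W^{\alpha,1}}\le C\int_0^\infty\frac{\omega(r)}{r^{1+\alpha}}\,dr\le CV,
\]
which is \eqref{eq:reverse}. The chain rule follows by applying \eqref{eq:W}, which holds for every bounded function with finite seminorm, to $\Phi(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{res:sets}]
The two inequalities are \eqref{eq:reverse} with $A=\{0,1\}$ and \eqref{eq:W}.

Suppose that $D^\alpha\chi_E$ is a locally finite measure in $\Omega$, and let $B\Subset B'\Subset\Omega$ be balls. We apply \eqref{eq:cut} with $\eta=\varrho_\eps*\chi_B$ and let $\eps\to0^+$. As in \cite[Theorem~1.1]{CS24}, this gives
\[
|D^\alpha\chi_{E\cap B}|(\R^n)\le|D^\alpha\chi_E|(B')+\mu_{n,\alpha}P_\alpha(B)<+\infty.
\]
Hence $P_\alpha(E\cap B)<+\infty$ for every such $B$, and so $\chi_E\in W^{\alpha,1}_\loc(\Omega)$.

Conversely, if $\chi_E\in W^{\alpha,1}_\loc(\Omega)$ and $\eta\in C^\infty_c(\Omega)$, then $\eta\chi_E\in W^{\alpha,1}(\R^n)$. By \eqref{eq:W} and \eqref{eq:cut}, $\eta\,D^\alpha\chi_E$ is an $L^1$ function.
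\end{proof}

\end{document}
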